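# Stability of direct images under covers with arbitrary monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beauville conjectured that a finite cover of a curve of genus at least two sends a general vector bundle to a stable one. We prove this for every cover of a very general pointed curve which is unramified outside the marked points. The conjecture therefore holds for the general cover of every topological type, whatever its monodromy group and ramification. We also prove the corresponding semistability statement in genus one.

## §1. Introduction

Let $f:Y\to X$ be a finite morphism of degree $n$ between smooth connected projective curves over $\mathbb C$, and let $g\ge 1$ be the genus of $X$. The direct image of a stable bundle on $Y$ need not be stable. For instance $f_*\mathcal O_Y$ is unstable as soon as $f$ is ramified. Beauville ([B1], [B2, Conjecture 6.5]) conjectured that every $f$ has the following property.

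> **(B)** For every rank $s$ and degree $d$, the direct image of a general bundle of rank $s$ and degree $d$ on $Y$ is stable if $g\ge2$, and semistable if $g=1$.

He proved this for étale covers, for covers whose degree is small compared with the genus, and for line bundles of small Euler characteristic. Suitable spectral covers are treated in [BNR], and the Frobenius morphism in [MP]. The closest earlier result is due to Coskun, Larson and Vogt [CLV1]. They fix $X$, $n$ and the genus of $Y$, and prove the conjecture for the general member of each component of the resulting Hurwitz space. See [CLV2] for a recent survey.

Such a general member is simply branched. Stability is an open condition, so the theorem of [CLV1] gives no information once branch points collide. It thus leaves open the Hurwitz spaces of covers with prescribed ramification and monodromy group. In this paper we treat all of these spaces at once.

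**Main Theorem.** *Let $(X,S)$ be a very general curve of genus $g\geq 1$ with any finite number of marked points. Then every connected finite cover of $X$ which is unramified outside $S$ has property* (B).

In Theorem 4.3 we prove more: the curve $X$ need only be very general in a family with enough vanishing cycles, and a suitable one-parameter family will do. In Theorem 4.5 the curve $X$ is arbitrary and only the branch points move. That theorem requires a topological hypothesis on the cover, which can be met with any transitive monodromy group.

The proof has two parts. If the general direct image has a canonical destabilizing subbundle, its determinant gives a homomorphism $J(Y)\to J(X)$ with a forbidden numerical property. This reduction, given in §2, is elementary, and we claim no novelty for it. The main step is to show that in our situation every homomorphism $J(Y)\to J(X)$ is a multiple of the norm. Such a homomorphism commutes with lifts of Dehn twists, and so attaches to each vanishing cycle a function on the sheets of the cover. When two cycles meet once, each of their functions turns out to be an orthogonal projection of the other. The functions are then equal, and this forces them to be constant. The use of lifted Dehn twists to study the homology of finite covers is familiar from the work of Looijenga [L] and of Putman and Wieland [PW].

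*Remark.* We do not prove Beauville's conjecture for every cover. Our method says nothing about the special members of a Hurwitz space. Also, since the base curve in [CLV1] is arbitrary, that result and ours do not contain one another.

## §2. Direct images and Jacobians

### §2.1 The basics

All covers are connected. A cover is *primitive* if it is surjective on fundamental groups. Every cover factors as
$$Y\xrightarrow{\ f'\ }X'\xrightarrow{\ e\ }X \tag{2.1.1}$$
with $f'$ primitive and $e$ étale.

We identify a homomorphism of Jacobians with the map it induces on $H_1(\,\cdot\,;\mathbb Z)$. The norm $J(Y)\to J(X)$ corresponds to $f_*$. The pull-back $J(X)\to J(Y)$ corresponds to the transfer $f^*$, which sends a cycle to its full preimage. Thus $f_*f^*=n$.

We use the following standard facts.

1. If $Y$ has genus at least two, the moduli space $U=U_Y(s,d)$ of stable bundles is smooth and irreducible. The fibres of $\det:U\to \operatorname{Pic}^d(Y)$ are irreducible and unirational [S].
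2. A bundle on a curve is semistable (resp. polystable) if and only if its pull-back to a finite cover is [HL, Lemmas 3.2.2 and 3.2.3]. Pulling back to a Galois closure, one deduces that direct image under an étale cover preserves both properties.

Fix a countable algebraically closed field $k_0\subset\mathbb C$ over which (2.1.1) is defined. We call $V\in U$ *generic* if it lies on no proper closed subvariety defined over $k_0$. The group $\operatorname{Aut}(\mathbb C/k_0)$ permutes the generic points transitively. Since stability and semistability are open conditions, it suffices to verify (B) for generic $V$.

### §2.2 The determinant of the destabilizing subbundle

**Definition 2.1.** A cover $f:Y\to X$ of degree $n$ satisfies *condition* (D) if the following holds: whenever $a:J(Y)\to J(X)$ is a homomorphism and $a\circ f^*$ is multiplication by an integer $m$, then $n$ divides $m$.

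**Lemma 2.2.** *Suppose that $Y$ has genus at least two and that $f$ satisfies* (D). *Then $f_*V$ is polystable for generic $V$.*

*Proof.* Let $F(V)\subset f_*V$ be the sum of all stable subbundles of maximal slope. It is a non-zero polystable subbundle. By the projection formula,
$$F(V\otimes f^*M)=F(V)\otimes M \tag{2.2.1}$$
for $M\in \operatorname{Pic}^0(X)$. Its formation commutes with $\operatorname{Aut}(\mathbb C/k_0)$, so its rank $k$ and its degree are the same for all generic $V$.

An automorphism of $\mathbb C$ over $k_0$ which fixes the point $V\in U$ also fixes the point $\det F(V)\in\operatorname{Pic}(X)$. The latter point is therefore rational over $k_0(V)$. This means that there is a rational map $\delta:U\dashrightarrow \operatorname{Pic}(X)$, defined over $k_0$, with $\delta(V)=\det F(V)$ for every generic $V$.

A rational map from a smooth variety to an abelian variety is a morphism, and it is constant on unirational subvarieties. Hence $\delta=\delta_0\circ\det$ for a morphism $\delta_0:\operatorname{Pic}^d(Y)\to\operatorname{Pic}(X)$. Up to translation, $\delta_0$ is a homomorphism $a:J(Y)\to J(X)$.

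If $M$ is defined over $k_0$, then $V\otimes f^*M$ is again generic, and (2.2.1) gives $a(f^*M^{s})=M^k$. Such $M$ are Zariski dense, so
$$s\,(a\circ f^*)=k .$$
Thus $m=k/s$ is an integer and $a\circ f^*=m$. By (D), $ns$ divides $k$. Since $0<k\le ns$, we get $F(V)=f_*V$. ∎

### §2.3 Direct summands

The next lemma is the only place where the case $g\ge 2$ differs from the case $g=1$.

**Lemma 2.3.** *If $g\ge2$ and $V$ is generic, then $E=f_*V$ is indecomposable.*

*Proof.* Let $\pi\in H^0(\operatorname{End}E)$ be an idempotent. The function $V'\mapsto h^0(\operatorname{End}f_*V')$ is constant near $V$. By cohomology and base change, $\pi$ extends along every first order deformation $\xi\in H^1(Y,\operatorname{End}V)$ of $V$. The obstruction to this extension is $[\pi,\xi]$. Hence the map of sheaves
$$[\pi,\,\cdot\,]:f_*\operatorname{End}V\longrightarrow \operatorname{End}E \tag{2.3.1}$$
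induces zero on $H^1$.

Let $x\in X$ be a point which is not a branch point and satisfies $h^0(\mathcal O_X(2x))=1$. Since $g\geq 2$, this excludes only finitely many points. We have $E_x=\bigoplus_{f(y)=x}V_y$. Fix a point $y$ over $x$ and a local coordinate $z$ at $x$.

For $\alpha\in\operatorname{End}V_y$, the principal part $\alpha/z$ defines a class in $H^1(f_*\operatorname{End}V)$. Its image under (2.3.1) vanishes. So there is a section $\Theta_\alpha\in H^0(\operatorname{End}E\,(x))$ with principal part $[\pi_x,\alpha]/z$.

For $\alpha,\beta\in\operatorname{End}V_y$, the function $\operatorname{Tr}(\Theta_\alpha\Theta_\beta)$ lies in $H^0(\mathcal O_X(2x))=\mathbb C$. Its coefficient of $z^{-2}$ therefore vanishes:
$$0=\operatorname{Tr}\big([\pi_x,\alpha][\pi_x,\beta]\big)=2\operatorname{Tr}(\pi_x\alpha\pi_x\beta)-\operatorname{Tr}\big(\pi_x(\alpha\beta+\beta\alpha)\big).$$
Let $P_y\in\operatorname{End}V_y$ be the diagonal block of $\pi_x$ at $y$. As $\beta$ is arbitrary,
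$$2P_y\alpha P_y=P_y\alpha+\alpha P_y\qquad\text{for all }\alpha. \tag{2.3.2}$$
Taking $\alpha=1$ shows that $P_y$ is an idempotent. Multiplying (2.3.2) by $P_y$ on the left and by $1-P_y$ on the right gives $P_y\alpha(1-P_y)=0$ for all $\alpha$. Thus $P_y$ is $0$ or $1$.

The function $y\mapsto \operatorname{Tr}P_y$ is regular on the complement of a finite subset of $Y$, and this complement is connected. The function is therefore constant. Hence $\operatorname{rank}\pi=\sum_{f(y)=x}\operatorname{Tr}P_y$ is $0$ or $ns$. ∎

### §2.4 A criterion

**Proposition 2.4.** *The cover $f$ has property* (B) *in each of the following cases:*

1. *its primitive part $f'$ satisfies* (D);
2. *every homomorphism $J(Y)\to J(X)$ is a scalar multiple of $f_*$.*

*Proof.* (1) If $Y$ has genus one, then $f$ is étale and a general $V$ is semistable, so $f_*V$ is semistable. Otherwise let $V$ be generic. By Lemma 2.2, $f'_*V$ is polystable, and hence so is $f_*V=e_*f'_*V$. If $g\ge2$, it is also indecomposable by Lemma 2.3, and so it is stable.

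(2) We check that $f'$ satisfies (D). Let $n'=\deg f'$, and let $a:J(Y)\to J(X')$ satisfy $af'^*=m$. By hypothesis $e_*a=c\,f_*$ for a scalar $c$. Composing with $f^*=f'^*e^*$ gives $mn/n'=cn$, so $c=m/n'$.

Since $f'$ is primitive, $f'_*$ is surjective on integral homology. Consider the non-zero lattice $H=e_*H_1(X';\mathbb Z)=f_*H_1(Y;\mathbb Z)$. Then
$$cH=e_*a\,H_1(Y;\mathbb Z)\subset H.$$
Hence $c$ is an integer, that is, $n'$ divides $m$. ∎

## §3. Dehn twists

This section is purely topological. Let $\Sigma$ be a closed oriented surface of genus $g\ge1$, and let $S\subset\Sigma$ be a finite set. Let $p:\widetilde\Sigma\to\Sigma$ be a connected branched cover of degree $n$, unbranched outside $S$. Homology has real coefficients, and a dot denotes the intersection form.

### §3.1 Lifted twists

Let $\gamma\subset\Sigma\setminus S$ be an oriented simple closed curve. We call the components $\gamma_i$ of $p^{-1}(\gamma)$ the *lifts* of $\gamma$, and write $d_i$ for the degree of $\gamma_i$ over $\gamma$. Define endomorphisms of $H_1(\Sigma)$ and $H_1(\widetilde\Sigma)$ by
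$$\nu_\gamma(w)=(w\cdot\gamma)\,\gamma,\qquad \tilde\nu_\gamma(z)=\sum_i\frac{z\cdot\gamma_i}{d_i}\,\gamma_i . \tag{3.1.1}$$
Both have square zero and are skew-adjoint for the intersection forms.

Let $T_\gamma$ be the Dehn twist about $\gamma$, and let $N$ be divisible by all the $d_i$. Then $T_\gamma^N$ lifts to the homeomorphism $\prod_iT_{\gamma_i}^{N/d_i}$ of $\widetilde\Sigma$. With the appropriate sign convention for twists, these two maps act on homology by
$$1+N\nu_\gamma\qquad\text{and}\qquad 1+N\tilde\nu_\gamma . \tag{3.1.2}$$

**Definition 3.1.** A linear map $A:H_1(\widetilde\Sigma)\to H_1(\Sigma)$ is *compatible with $\gamma$* if $A\tilde\nu_\gamma=\nu_\gamma A$.

We write $A^\dagger$ for the adjoint of $A$, defined by $A^\dagger w\cdot z=w\cdot Az$. The adjoint of $p_*$ is the transfer $p^*$.

**Lemma 3.2.** *Suppose that $\gamma$ is non-separating and that $A$ is compatible with $\gamma$. Then there is a unique locally constant function $u_\gamma$ on $p^{-1}(\gamma)$ such that*
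$$A^\dagger w\cdot\gamma_i=(w\cdot\gamma)\,d_i\,u_\gamma(\gamma_i)\qquad\text{for all } w \text{ and all } i. \tag{3.1.3}$$
*Moreover*
$$A^\dagger\gamma=\sum_iu_\gamma(\gamma_i)\,\gamma_i . \tag{3.1.4}$$

*Proof.* Taking adjoints in Definition 3.1 gives $A^\dagger\nu_\gamma=\tilde\nu_\gamma A^\dagger$, that is,
$$(w\cdot\gamma)\,A^\dagger\gamma=\sum_i\frac{A^\dagger w\cdot\gamma_i}{d_i}\,\gamma_i . \tag{3.1.5}$$
Suppose that $w\cdot\gamma=0$. Intersecting (3.1.5) with $A^\dagger w$ gives
$$\sum_i\frac{(A^\dagger w\cdot\gamma_i)^2}{d_i}=0,$$
so every term vanishes. The linear form $w\mapsto A^\dagger w\cdot\gamma_i$ is thus a multiple of the non-zero form $w\mapsto w\cdot\gamma$. This is (3.1.3). Substituting it into (3.1.5) gives (3.1.4). ∎

### §3.2 Curves which meet once

**Lemma 3.3.** *Let $\gamma$ and $\delta$ be simple closed curves in $\Sigma\setminus S$ which meet transversally at a single point $x$. Suppose that $A$ is compatible with both. Then $u_\gamma=u_\delta$ on $p^{-1}(x)$.*

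*Proof.* We have $\delta\cdot\gamma=\pm1$, so both curves are non-separating. The lifts of $\delta$ meet those of $\gamma$ exactly at the points of $p^{-1}(x)$, and each of these intersections has sign $\delta\cdot\gamma$. By (3.1.4), applied to $\delta$,
$$A^\dagger\delta\cdot\gamma_i=(\delta\cdot\gamma)\sum_{y\in\gamma_i\cap p^{-1}(x)}u_\delta(y).$$
Comparing this with (3.1.3), we get
$$u_\gamma(\gamma_i)=\frac1{d_i}\sum_{y\in\gamma_i\cap p^{-1}(x)}u_\delta(y). \tag{3.2.1}$$

Give the space of functions on $p^{-1}(x)$ its standard Euclidean norm. The set $\gamma_i\cap p^{-1}(x)$ has $d_i$ elements. So (3.2.1) says that $u_\gamma$ is the orthogonal projection of $u_\delta$ onto the subspace of functions which are constant on each of these sets. Hence
$$\|u_\delta\|^2=\|u_\gamma\|^2+\|u_\gamma-u_\delta\|^2 .$$
The same identity holds with $\gamma$ and $\delta$ exchanged. Adding the two gives $u_\gamma=u_\delta$. ∎

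**Definition 3.4.** A *bouquet* on $\Sigma$ is a collection of $2g$ simple closed curves $\beta_1,\dots,\beta_{2g}$ through a point $x$, such that

1. the curves are pairwise transverse at $x$ and otherwise disjoint, and
2. the complement of their union is an open disc.

The curves of a bouquet form a basis of $H_1(\Sigma)$. One obtains a bouquet by identifying opposite sides of a $4g$-gon.

**Proposition 3.5.** *Let $\beta_1,\dots,\beta_{2g}$ be a bouquet on $\Sigma$. Suppose that $A$ is compatible with every simple closed curve in $\Sigma\setminus S$ which is isotopic in $\Sigma$ to one of the $\beta_j$. Then $A$ is a scalar multiple of $p_*$.*

*Proof.* After an isotopy we may assume that $S=\{s_1,\dots,s_b\}$ lies in the complementary disc. Join the points $s_k$ to $\beta_2\setminus\{x\}$ by disjoint arcs in this disc. Let $\delta_k$ be the curve obtained by pushing $\beta_2$ along the $k$-th arc and across $s_k$. Then $\delta_k$ is simple and is isotopic to $\beta_2$ in $\Sigma$. As a loop based at $x$, it differs from $\beta_2$ by the loop around $s_k$ determined by the $k$-th arc. It follows that
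$$\beta_1,\dots,\beta_{2g},\ \delta_1,\dots,\delta_b \tag{3.2.2}$$
generate $\pi_1(\Sigma\setminus S,x)$.

Let $u$ be the restriction of $u_{\beta_1}$ to $p^{-1}(x)$. Every curve $\gamma\neq\beta_1$ in (3.2.2) meets $\beta_1$ only at $x$, and does so transversally. By Lemma 3.3, $u_\gamma=u$ on $p^{-1}(x)$ for all the curves in (3.2.2).

Now $u_\gamma$ is constant along each lift of $\gamma$. Thus $u$ is invariant under the monodromy of each generator (3.2.2). The monodromy action on $p^{-1}(x)$ is transitive, since $\widetilde\Sigma$ is connected. So $u$ is a constant $c$.

By (3.1.4), $A^\dagger\beta_j=c\,p^*\beta_j$ for all $j$. Hence $A^\dagger=c\,p^*$ and $A=c\,p_*$. ∎

### §3.3 Pushing the branch points

When the base curve is fixed, we can only use mapping classes which become trivial after forgetting $S$. The next lemma will replace Proposition 3.5 in that situation.

**Lemma 3.6.** *Let $\gamma,\gamma'\subset\Sigma\setminus S$ be disjoint non-separating simple closed curves bounding an annulus $R\subset\Sigma$. Suppose that $p^{-1}(R)$ and $p^{-1}(\Sigma\setminus R)$ are connected, and that $A\tilde\nu_\gamma=A\tilde\nu_{\gamma'}$. Then*
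$$A\gamma_i=\frac{d_i}{n}\,Ap^*\gamma$$
*for every lift $\gamma_i$ of $\gamma$.*

*Proof.* Orient $\gamma'$ parallel to $\gamma$, and let $\gamma'_j$ be its lifts, of degrees $d'_j$. Taking adjoints in the hypothesis gives, for every $w$,
$$\sum_i\frac{w\cdot A\gamma_i}{d_i}\,\gamma_i=\sum_j\frac{w\cdot A\gamma'_j}{d'_j}\,\gamma'_j .$$
The disjoint curves $\gamma_i,\gamma'_j$ cut $\widetilde\Sigma$ into two pieces. Therefore every linear relation among their classes is a multiple of $\sum\gamma_i=\sum\gamma'_j$.

It follows that $(w\cdot A\gamma_i)/d_i$ is independent of $i$ for every $w$. Hence so is $A\gamma_i/d_i$. The lemma follows, since $\sum\gamma_i=p^*\gamma$ and $\sum d_i=n$. ∎

## §4. Families of covers

### §4.1 Monodromy

Let $\mathcal X\to T$ be a smooth holomorphic family of compact curves of genus $g\ge1$ over a connected complex manifold. We allow $T$ to be a point. Fix $b\ge1$. Let $\mathcal C$ be the connected manifold of pairs $(t,S)$, where $S$ is an ordered set of $b$ distinct points of $X_t$. We say that a statement holds at a *very general* point of $\mathcal C$ if it holds outside a countable union of locally closed analytic subsets of smaller dimension.

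Identify one pointed fibre with $(\Sigma,S)$. We identify the other fibres with it by transport along paths in $\mathcal C$. Let $\Gamma\subset\operatorname{Mod}(\Sigma)$ be the monodromy group of $\mathcal X\to T$. Let $\Gamma_S$ be its full preimage in the pure mapping class group of $(\Sigma,S)$. By the Birman exact sequence [FM], $\Gamma_S$ is the image of $\pi_1(\mathcal C)$.

**Proposition 4.1.** *The following holds at a very general point $(t,S)\in\mathcal C$. Let $f:Y\to X_t$ be any cover unramified outside $S$, and let $A:J(Y)\to J(X_t)$ be any homomorphism. Let $\varphi$ represent an element of $\Gamma_S$, and let $\tilde\varphi$ be a lift of $\varphi$ to $Y$. If $\varphi_*$ and $\tilde\varphi_*$ are unipotent on first homology, then*
$$A\,\tilde\varphi_*=\varphi_*A .$$

*Proof.* Up to isomorphism there are countably many finite covers $p:\widetilde\Sigma\to\Sigma$ unbranched outside $S$. So we may fix one.

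The universal cover $\widetilde{\mathcal C}$ maps holomorphically and equivariantly to the Teichmüller space of $(\Sigma,S)$. Each of its points thus determines complex structures on $\Sigma$ and $\widetilde\Sigma$, and their period matrices vary holomorphically. Put
$$\Lambda=\operatorname{Hom}\big(H_1(\widetilde\Sigma;\mathbb Z),H_1(\Sigma;\mathbb Z)\big).$$
For $A\in\Lambda$, let $Z_A\subset\widetilde{\mathcal C}$ be the set of points at which $A$ is a homomorphism of Jacobians. This is a closed analytic subset. Let $\Lambda_0$ be the subgroup of those $A$ with $Z_A=\widetilde{\mathcal C}$. Outside the countably many proper subsets $Z_A$ with $A\notin\Lambda_0$, the group of homomorphisms of Jacobians is exactly $\Lambda_0$.

The class of $\varphi$ is induced by a deck transformation of $\widetilde{\mathcal C}$. Hence the automorphism
$$\Phi:A\longmapsto\varphi_*A\,\tilde\varphi_*^{-1}$$
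of $\Lambda$ preserves $\Lambda_0$. Since $\varphi_*$ and $\tilde\varphi_*$ preserve the intersection forms, $\Phi$ also preserves the quadratic form $q(A)=\operatorname{Tr}(AA^\dagger)$.

An element $A\in\Lambda_0\otimes\mathbb R$ is complex linear. So $A^\dagger$ is also its adjoint for the Euclidean metrics given by the principal polarizations, and $q$ is positive definite on $\Lambda_0\otimes\mathbb R$. Thus $\Phi$ restricts to a unipotent isometry of a Euclidean space. Such an isometry is the identity. ∎

### §4.2 The main theorem

**Definition 4.2.** The family $\mathcal X\to T$ *has a vanishing bouquet* if there is a bouquet $\beta_1,\dots,\beta_{2g}$ on $\Sigma$ such that $\Gamma$ contains a non-zero power of each twist $T_{\beta_j}$.

**Theorem 4.3.** *Suppose that $\mathcal X\to T$ has a vanishing bouquet, and let $(t,S)$ be a very general point of $\mathcal C$. Then for every cover $f:Y\to X_t$ unramified outside $S$,*

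1. *every homomorphism $J(Y)\to J(X_t)$ is a scalar multiple of the norm, and*
2. *$f$ has property* (B).

*Proof.* Let $A:J(Y)\to J(X_t)$ be a homomorphism. Let $\gamma\subset\Sigma\setminus S$ be a simple closed curve which is isotopic in $\Sigma$ to some $\beta_j$. For sufficiently divisible $N$, the class of $T_\gamma^N$ lies in $\Gamma_S$, and $T_\gamma^N$ has the lift described in §3.1. By (3.1.2) both maps are unipotent on homology. Proposition 4.1 then gives
$$A(1+N\tilde\nu_\gamma)=(1+N\nu_\gamma)A .$$
So $A$ is compatible with $\gamma$. Part (1) now follows from Proposition 3.5, and part (2) from Proposition 2.4(2). ∎

*Proof of the Main Theorem.* Take $T$ to be a connected component of the moduli space of curves of genus $g$ with level three structure. For $g=1$ we use elliptic curves. The group $\Gamma$ has finite index in $\operatorname{Mod}(\Sigma)$, so it contains a power of every Dehn twist, and Theorem 4.3 applies. If $S$ is empty, we first add a marked point. ∎

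For a given rank and degree, "very general" can be replaced by "general".

**Corollary 4.4.** *Fix a topological type of branched cover of a surface of genus $g\ge1$, a rank $s$ and a degree $d$. Let $\mathcal H$ be the Hurwitz space of covers of this type, in which both the base curve and the branch points vary. Then the assertion of* (B) *for $(s,d)$ holds on a dense Zariski open subset of $\mathcal H$.*

*Proof.* The space $\mathcal H$ is irreducible. The stack of bundles of rank $s$ and degree $d$ on the covering curves is smooth over $\mathcal H$, with irreducible fibres. The bundles with stable (resp. semistable) direct image form an open substack. Its image in $\mathcal H$ is therefore open, and it is non-empty by the Main Theorem. ∎

### §4.3 A fixed base curve

**Theorem 4.5.** *Let $X$ be any curve of genus $g\geq1$, and let $S\subset X$ be a very general set of $b$ points. Let $f:Y\to X$ be a cover unramified outside $S$. Suppose that there are disjoint closed discs $D_1,D_2\subset X$, with boundaries disjoint from $S$, such that*

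1. *$f^{-1}(D_1)$ and $f^{-1}(D_2)$ are connected, and*
2. *the degrees of the lifts of the non-separating simple closed curves in $X\setminus(S\cup D_1\cup D_2)$ have greatest common divisor one.*

*Then $f$ has property* (B).

*Proof.* By (1), $f$ does not factor through a non-trivial étale cover of $X$. So $f$ is primitive, and by Proposition 2.4(1) it suffices to verify (D). Let $A:J(Y)\to J(X)$ satisfy $Af^*=m$.

Let $\gamma$ be a curve as in (2). Push a parallel copy of $\gamma$ across $D_1$, along an arc avoiding $S$ and $D_2$. This gives a curve $\gamma'$ such that $\gamma$ and $\gamma'$ bound an annulus $R$ which contains $D_1$ and misses $D_2$. Both $R$ and $X\setminus R$ are connected. Every component of $f^{-1}(R)$ meets $f^{-1}(D_1)$, and every component of $f^{-1}(X\setminus R)$ meets $f^{-1}(D_2)$. Hence both preimages are connected.

Apply Proposition 4.1 with $T$ a point and $\varphi=T_\gamma^NT_{\gamma'}^{-N}$, where $N$ is sufficiently divisible. The class of $\varphi$ is trivial in $\operatorname{Mod}(\Sigma)$, so it lies in $\Gamma_S$ and $\varphi_*=1$. Its lift acts by the unipotent map $1+N(\tilde\nu_\gamma-\tilde\nu_{\gamma'})$. We obtain $A\tilde\nu_\gamma=A\tilde\nu_{\gamma'}$. By Lemma 3.6,
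$$A\gamma_i=\frac{d_i\,m}{n}\,\gamma .$$
The left side is an integral class, and the class of $\gamma$ is indivisible. Thus $n$ divides $d_im$ for every lift of every such $\gamma$. By (2), $n$ divides $m$. ∎

### §4.4 Examples

**4.4.1. One parameter for the base curve.** Let $h$ be any polynomial with distinct roots $e_1,\dots,e_{2g+1}$. Consider the hyperelliptic curves
$$X_t:\ y^2=(x-t)\,h(x),\qquad t\in\mathbb C\setminus\{e_1,\dots,e_{2g+1}\}.$$
Join $t$ to $e_1,\dots,e_{2g}$ by arcs which leave $t$ in distinct directions, are otherwise disjoint, and avoid $e_{2g+1}$. The complement of these arcs in $\mathbb P^1$ is a disc containing one branch point. Their preimages $\beta_j$ therefore form a bouquet. When $t$ circles $e_j$, the monodromy is $T_{\beta_j}^2$. So Theorem 4.3 applies to this family, however special $h$ may be.

**4.4.2. One branch point.** Let $n\geq 3$ be odd. An $n$-cycle $\sigma$ is conjugate to $\sigma^2$, and so it is a commutator. Hence there are covers of degree $n$ which are totally ramified over one point and unramified elsewhere. They have codimension $n-2$ in the Hurwitz space considered in [CLV1]. By the Main Theorem, all such covers of a very general one-pointed curve have property (B), for all $n$ simultaneously.

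**4.4.3. Any curve and any group.** Let $G$ be a transitive permutation group of degree $n$, and choose generators of $G$ whose product is the identity. On an arbitrary curve $X$ of positive genus, use these as the local monodromies in each of two disjoint discs, and let the cover be trivial outside the discs. The hypotheses of Theorem 4.5 are then satisfied. These covers have monodromy group $G$, and they have property (B) when their branch points are very general.
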